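# A short proof of the Lusztig–Yun block decomposition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lusztig and Yun decomposed the equivariant derived category of the nilpotent cone of a $\mathbb Z/m$-graded Lie algebra into blocks indexed by admissible systems. Their proof rests on Lusztig's theory of perverse sheaves on $\mathbb Z$-graded Lie algebras. We give a short proof that does not use that theory, the generalized Springer correspondence, the decomposition theorem or the Fourier transform. The key step follows from adjunction and Maschke's theorem.

## 1. The theorem

Let $G$ be a connected reductive group over an algebraically closed field $k$, with an automorphism $\vartheta$ such that $\vartheta^m=1$. As in [LY], the characteristic is $0$, or is greater than $m$ and so large relative to $G$ that the Lie theory of characteristic $0$ applies. Fix a primitive $m$-th root of unity $\zeta$ and an integer $\eta\neq0$. Let $\mathfrak g_i$ be the $\zeta^i$-eigenspace of $\vartheta$, and put
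$$K=(G^\vartheta)^\circ,\qquad V=\mathfrak g_\eta,\qquad \mathcal N=V\cap\mathfrak g^{nil}.$$

Sheaves have $\overline{\mathbb Q}_\ell$-coefficients, and Tate twists are ignored. Local systems on orbits are equivariant, and $L_!$ denotes extension by zero. A *thick* subcategory is a full triangulated subcategory closed under direct summands.

Cocharacters are rational, of the form $\lambda/r$, and are written additively. We write $W(x=1)$, $W(x\ge1,\,y>1)$, and so on for sums of weight spaces in a representation $W$.

A *graded group* is a connected reductive group $M$ with a grading $\mathfrak m_n=\mathfrak m(\gamma=n)$, $n\in\mathbb Q$, defined by some cocharacter $\gamma$. We write $M_0$ for the centralizer of $\gamma$ and $Z$ for the connected centre of $M$.

An irreducible local system $\mathcal F$ on a nilpotent orbit $\mathcal C\subset\mathfrak m$ is *cuspidal* [L88, 2.2] if
$$H_c^*\big((a+\mathfrak u)\cap\mathcal C,\ \mathcal F\big)=0\tag{$*$}$$
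for every proper parabolic subalgebra $\mathfrak q\subset\mathfrak m$ with nilradical $\mathfrak u$, and every $a\in\mathfrak q$. The appendix reproves that this agrees with the definition by intersection complexes.

An *admissible system* [LY, 3.1] is a triple $(M,\mathfrak m_*,L)$ satisfying the following.

* **(A1)** $M\subset G$ is a graded group. If $\mathfrak m_n\ne0$, then $n\eta\in\mathbb Z$ and $\mathfrak m_n\subset\mathfrak g_{n\eta}$.
* **(A2)** $L$ is the restriction to the open orbit $M_0e\subset\mathfrak m_1$ of a cuspidal local system on $Me$.
* **(A3)** $M=(G^{\mathrm{Ad}(\tau)\vartheta})^\circ$ for some $\tau\in\iota(k^*)Z$ of finite order, where $\iota$ is the cocharacter of a graded $\mathfrak{sl}_2$-triple $(e,h,f)$ in $\mathfrak m$.

Lusztig and Yun index $\mathfrak m_n$ by $n\eta$, and record the intersection complex of $L$ instead of $L$. They take $G$ semisimple and simply connected, in which case the fixed-point groups above are already connected [St].

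**Theorem** ([LY, Theorem 0.6]). *There is a canonical decomposition*
$$D^b_K(\mathcal N)=\bigoplus_\xi\mathcal D_\xi$$
*into nonzero, mutually orthogonal thick subcategories, indexed by the $K$-conjugacy classes $\xi$ of admissible systems.*

### Previous work

In the ungraded case, the partition of the simple objects is due to Lusztig [L84], and the derived decomposition to Rider and Russell [RR]. The $\mathbb Z$-graded case is due to Lusztig [L95]. The only proof of the general case that I know is that of [LY], which later work [Liu, LTVX] quotes.

That proof imports from [L95] the generation theorem (7.5), the cleanness and vanishing properties of cuspidal sheaves (4.4), and their orthogonality (10.6, 15.1). These in turn rest on the ungraded theory. It then proves a Mackey formula for spiral induction and computes the Ext groups between induced complexes.

### What is new

We reverse the order of the argument. We single out the local systems on $\mathfrak m_1$ whose *extension by zero* is killed by all proper restrictions. Proposition 3 shows directly that these are clean, and that all other extensions by zero are built from proper inductions. This replaces the theory of [L95].

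Generation then follows by induction on dimension. Orthogonality takes one integration along a fibre, with no Mackey formula or Ext computation. Only at the end do we compare with $(*)$. No result of [LY] or [L95] is used in the proof.

Several ingredients are borrowed. The functor $\mathrm{Ind}_x$ is the spiral induction of [LY]. The use of the Jacobson–Morozov cocharacter in Lemma 1 follows [L95, §5] and [LY, 2.9]. Fibrewise vanishing, as in Proposition 5, goes back to [L85, §7]. Passing from $\mathfrak m$ to $\mathfrak m_1$ by torus localization is a technique of Lusztig, and Lemma 7 is a variant of [LY, 3.1(d)].

## 2. Standard tools

We use the six operations on equivariant derived categories [BL] and the following facts.

**Lie theory.** The fixed points of a diagonalizable group scheme acting on a reductive group form a smooth group with reductive identity component [CGP, A.8.10, A.8.12].

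Let $(K,V)$ be either the pair of §1 or the pair $(M_0,\mathfrak m_1)$ of a graded group. There are finitely many nilpotent orbits in $V$ [Vi]. Hence the complexes supported on a union of such orbits are generated, under shifts and cones, by the sheaves $L_!$ with $L$ an irreducible local system on one of them.

Every nilpotent $e\in V$ lies in a *graded triple* $(e,h,f)$, with $h\in\mathfrak k$ and $f$ of degree opposite to $e$. Let $\iota:\mathbb G_m\to K$ be its cocharacter and $R$ its centralizer in $K$. Then $R$ is reductive and $K_e=R\ltimes U$, where $U$ is connected unipotent with positive $\iota$-weights. These facts follow from the ungraded ones [Ca, Ch. 5] by taking homogeneous components and fixed points.

A nilpotent element of $\mathfrak m$ is *distinguished* if the connected centralizer in $M$ of its triple is $Z$. Distinguished elements are *even*: all weights of $\iota$ on $\mathfrak m$ are even [Ca, §5.7].

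**Contraction** [Br, §3]. If $\mathbb G_m$ acts linearly with positive weights on a vector space $S$, and $F$ is an equivariant complex, then $i_0^!F\cong R\Gamma_c(S,F)$.

**Localization.** If $F$ is a $\mathbb G_m$-equivariant sheaf on a variety $X$ and $H_c^*(X,F)=0$, then $H_c^*(X^{\mathbb G_m},F)=0$.

Indeed, the equivariant compactly supported cohomology of $X$ vanishes. That of $X\smallsetminus X^{\mathbb G_m}$ is bounded, because the stabilizers are finite. So that of the fixed locus, which is $H_c^*(X^{\mathbb G_m},F)\otimes H^*(B\mathbb G_m)$, is bounded and therefore zero.

## 3. Every orbit is induced

Let $V$ be a representation of a connected reductive group $K$. A cocharacter $x$ of $K$ defines a parabolic subgroup $P_x=K^x\ltimes U_x$ with Lie algebra $\mathfrak k(x\ge0)$. Define
$$\mathrm{Ind}_x:D^b_{K^x}(V(x=1))\longrightarrow D^b_K(V)$$
by pulling back to $V(x\ge1)$, spreading out to $K\times^{P_x}V(x\ge1)$, and pushing forward to $V$.

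This is a smooth pullback followed by a proper pushforward. Up to shift, it therefore commutes with Verdier duality $\mathbb D$ and has a left adjoint $\mathrm{Res}_x$, with stalks
$$(\mathrm{Res}_xF)_a=R\Gamma_c\big(a+V(x>1),\,F\big),\qquad a\in V(x=1).$$

Let $y$ be a cocharacter of $K^x$, and put $x'=x+\varepsilon(y-x)$ with $\varepsilon>0$ small. Then $V(x'\ge1)=V(x=1,y\ge1)\oplus V(x>1)$ and $P_{x'}=(K^x\cap P_y)U_x$. Base change gives
$$\mathrm{Ind}_x\circ\mathrm{Ind}_y=\mathrm{Ind}_{x'},\tag{1}$$
where $\mathrm{Ind}_y$ is taken for the pair $(K^x,V(x=1))$.

Now let $(K,V)$ be one of the pairs of §2. The elements of $V(x\ge1)$ are nilpotent, so induced complexes have nilpotent support.

**Lemma 1.** *Let $e\in V$ be nilpotent, with $\iota$ and $R$ as in §2. Let $x=\iota/2+\varepsilon\nu$, where $\nu$ is a cocharacter of $R$ and $\varepsilon>0$ is small. Put $O=Ke$ and $O'=K^xe$, and let $L$ be a local system on $O$.*

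(a) *$O'$ is open in $V(x=1)$, we have $P_xe=O'+V(x>1)$, and $L|_{P_xe}$ is the pullback of $L|_{O'}$.*

(b) *$L_!$ is a direct summand of $\mathrm{Ind}_x\big((L|_{O'})_!\big)$, and is equal to it if $\nu=0$.*

(c) *$\mathrm{Ind}_x(L'_!)\ne0$ for every nonzero local system $L'$ on $O'$.*

*Proof.* By $\mathfrak{sl}_2$-theory,
$$[\mathfrak k(\iota=i,\nu=j),\,e]=V(\iota=i+2,\nu=j)\qquad(i\ge0).\tag{2}$$
Hence $O'$ is open in $V(x=1)$, and $U_xe$ is open in $e+V(x>1)$. Orbits of unipotent groups on affine varieties are closed, so $U_xe=e+V(x>1)$. Moreover $(P_x)_e=(K^x)_e\ltimes(U_x)_e$, and the second factor is connected because $x$ contracts it. So a $P_x$-equivariant local system on $P_xe$ is determined by its restriction to $O'$. This proves (a).

By (a), $\mathrm{Ind}_x(L'_!)$ is the extension by zero of $\pi_!\tilde L'$, where
$$\pi:K\times^{P_x}P_xe=K/(P_x)_e\longrightarrow K/K_e=O$$
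and $\tilde L'$ is the local system defined by $L'$. The fibre of $\pi$ is $R/(R\cap P_x)$. This is a finite union of partial flag varieties of $R^\circ$, and is a point if $\nu=0$. An $R^\circ$-equivariant local system is constant on each of them, which proves (c).

If $L'=L|_{O'}$, then $\tilde L'=\pi^*L$ by (a). Let $d$ be the relative dimension of the smooth projective map $\pi$, and let $c$ be the Chern class of an equivariant ample line bundle on $K/P_x$. The composite
$$L\to\pi_*\pi^*L\xrightarrow{\ c^d\ }\pi_*\pi^*L[2d]\xrightarrow{\ \mathrm{tr}\ }L$$
is multiplication by the degree of the fibre, which is nonzero. This proves (b). ∎

## 4. The key dichotomy

In this section $M$ is a graded group and $(K,V)=(M_0,\mathfrak m_1)$. Call a cocharacter $y$ of $M_0$ *proper* if $y-\gamma$ is not central in $M$. Call an irreducible local system $L$ on an orbit in $\mathfrak m_1$ *supercuspidal* if $\mathrm{Res}_yL_!=0$ for all proper $y$.

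**Lemma 2.** *An element $e\in\mathfrak m_1$ is distinguished in $\mathfrak m$ if and only if none of the cocharacters $x$ of Lemma 1 is proper. In that case $\mathfrak m_n=\mathfrak m(\iota=2n)$, the orbit $M_0e$ is open in $\mathfrak m_1$, and $(M_0)_e=R$ is the centralizer of the triple in $M$.*

*Proof.* Each $x-\gamma$ centralizes the triple, so it is central if $e$ is distinguished.

Conversely, suppose no $x$ is proper. Taking $\nu=0$ shows that $\iota/2-\gamma$ is central. So $M_0$ is the centralizer of $\iota$, and the last three assertions follow from Lemma 1(a) and §2. Every cocharacter $\nu$ of the reductive group $R$ is then central too, so $R^\circ=Z$. ∎

Let $\mathcal I\subset D^b_{M_0}(\mathfrak m_1)$ be the thick subcategory generated by the images of the functors $\mathrm{Ind}_y$ with $y$ proper.

**Proposition 3.** *Let $L$ be an irreducible local system on an orbit $O=M_0e\subset\mathfrak m_1$.*

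(a) *If $L$ is not supercuspidal, then $L_!\in\mathcal I$.*

(b) *If $L$ is supercuspidal, then $e$ is distinguished, $L^\vee$ is supercuspidal, and $L$ is clean: $\mathbb D(L_!)$ is a shift of $L^\vee_!$.*

*Proof.* Suppose $e$ is not distinguished. By Lemmas 1 and 2, $L_!$ is a summand of some $\mathrm{Ind}_yB$ with $y$ proper. So $L_!\in\mathcal I$, and $L$ is not supercuspidal, by adjunction.

Now suppose $e$ is distinguished, so that $j:O\hookrightarrow\mathfrak m_1$ is open. No other orbit is open, hence no other orbit is distinguished. By the first paragraph, *$\mathcal I$ contains every complex supported off $O$.*

The group $\bar M_0=M_0/Z$ acts on $\mathfrak m_1$, and $O=\bar M_0/A$ with $A=R/Z$ finite. The groups $M_0$ and $\bar M_0$ have the same local systems on $O$. The category $D^b_{\bar M_0}(O)=D^b(\mathrm{Rep}\,A)$ is semisimple by Maschke's theorem. So adjunction for $\bar M_0$ gives
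$$\begin{aligned}\mathrm{Res}_yL_!\ne0&\iff\mathrm{Hom}(L,\,j^*\mathrm{Ind}_yB)\neq0\ \text{ for some }B\\&\iff L\text{ is a summand of }j^*\mathrm{Ind}_yB\ \text{ for some }B.\end{aligned}$$
By Verdier duality, the last condition holds for $L$ if and only if it holds for $L^\vee$. Hence $L$ is supercuspidal if and only if $L^\vee$ is.

Suppose the condition holds for a proper $y$, and regard all complexes as $M_0$-equivariant again. The cone of $j_!j^*\mathrm{Ind}_yB\to\mathrm{Ind}_yB$ is supported off $O$. So $j_!j^*\mathrm{Ind}_yB$ lies in $\mathcal I$, and so does its summand $L_!$. This proves (a).

It remains to prove cleanness. Let $L$ be supercuspidal, take $v\in\mathfrak m_1\smallsetminus O$, and let $\iota'$ be the cocharacter of a graded triple through $v$. Then $y=2\gamma-\iota'/2$ is proper, since otherwise the orbit of $v$ would be open by Lemma 1(a). Put
$$S=v+\mathfrak m_1(y>1)=v+\mathfrak m_1(\iota'<2).$$
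By (2), the action map $M_0\times S\to\mathfrak m_1$ is smooth at $(1,v)$. So $i_v^!L_!$ is a shift of $i_v^!(L_!|_S)$. A multiple of $y-\gamma$ contracts $S$ to $v$, and therefore
$$i_v^!(L_!|_S)=R\Gamma_c(S,L_!)=(\mathrm{Res}_yL_!)_v=0.$$
Thus all stalks of $\mathbb D(L_!)$ off $O$ vanish. ∎

## 5. Generation and orthogonality

Return to the pair $(K,V)$ of §1. Given a cocharacter $x=\lambda/r$ of $K$, let
$$\Gamma=\{(t,z)\in\mathbb G_m\times\mu_m:\ t^rz^\eta=1\}$$
act on $G$, the first factor through $\mathrm{Ad}\,\lambda$ and the second through $\zeta\mapsto\vartheta$. Then $G[x]:=(G^\Gamma)^\circ$ is reductive, with Lie algebra
$$\mathfrak g[x]=\bigoplus_{n\in\mathbb Z}\mathfrak g_{n\eta}(x=n).$$
We grade it by $x$. Its degree-zero group is $K^x$, and its degree-one part is $V(x=1)$.

A *datum* is a pair $(x,L)$ with $L$ supercuspidal for $G[x]$. Its *type* is the $K$-conjugacy class of $(G[x],\mathfrak g[x]_*,L)$. For a type $\xi$, define
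$$\mathcal D_\xi=\text{the thick subcategory generated by all }\mathrm{Ind}_xL_!\text{ with }(x,L)\text{ of type }\xi.$$
This definition involves no choices.

**Proposition 4.** *The $\mathcal D_\xi$ generate $D^b_K(\mathcal N)$ as a thick subcategory.*

*Proof.* By Lemma 1(b), it suffices to show that they generate every $\mathrm{Ind}_xB$. We use induction on $\dim G[x]$.

By Proposition 3(a), we may assume either that $B=L_!$ with $L$ supercuspidal, or that $B=\mathrm{Ind}_yB'$ with $y$ proper for $G[x]$. In the first case $\mathrm{Ind}_xB$ is a generator. In the second case $\mathrm{Ind}_xB=\mathrm{Ind}_{x'}B'$ by (1). For small $\varepsilon$, the algebra $\mathfrak g[x']$ is the centralizer of $y-x$ in $\mathfrak g[x]$, so it has smaller dimension. ∎

**Proposition 5.** *If the data $(x,L)$ and $(y,L')$ have different types, then $\mathrm{Hom}^*(\mathrm{Ind}_xL_!,\mathrm{Ind}_yL'_!)=0$.*

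*Proof.* Put $F=\mathrm{Ind}_xL_!$ and $F'=\mathrm{Ind}_yL'^\vee_!$. By Proposition 3(b), $\mathrm{Ind}_yL'_!$ is a shift of $\mathbb DF'$. Now $\mathrm{Hom}^*(F,\mathbb DF')$ is the $K$-equivariant cohomology of a point with coefficients in the dual of $R\Gamma_c(V,F\otimes F')$. So it suffices to show that this last complex vanishes.

By the Künneth formula, it is the compactly supported cohomology of a sheaf on
$$\{(gP_x,\,g'P_y,\,v):\ v\in gV(x\ge1)\cap g'V(y\ge1)\}.$$
We show that this cohomology vanishes on every fibre of the projection to $K/P_x\times K/P_y$. Any two parabolic subgroups share a maximal torus. So, after conjugating each datum, we need only treat the fibre over $(P_x,P_y)$ when $x$ and $y$ commute.

A point of this fibre is uniquely a sum $a+b+c+d$ with
$$\begin{aligned}a&\in V(x=1,y=1),&b&\in V(x=1,y>1),\\c&\in V(x>1,y=1),&d&\in V(x>1,y>1).\end{aligned}$$
The sheaf is the tensor product of the pullbacks of $L_!$ along $a+b$ and of $L'^\vee_!$ along $a+c$.

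If $y$ is proper for $G[x]$, integrating over $b$ gives zero, because $\mathrm{Res}_yL_!=0$. If $x$ is proper for $G[y]$, integrating over $c$ gives zero, because $L'^\vee$ is supercuspidal.

Otherwise $y-x$ is central in both groups. Then each group contains the other, their gradings agree, and $b=c=0$. So $L$ and $L'$ live on the same open orbit $O=\bar M_0/A$, in the notation of §4 with $M=G[x]$. They are not isomorphic, since the types differ. The cohomology of the fibre is a shift of
$$H_c^*(O,L\otimes L'^\vee)=\big(H_c^*(\bar M_0)\otimes L_e\otimes L'^\vee_e\big)^A.$$
Since $\bar M_0$ is connected, $A$ acts trivially on $H_c^*(\bar M_0)$. So this vanishes by Schur's lemma. ∎

## 6. The index set

**Lemma 6.** *Let $M$ be a graded group, and let $e\in\mathfrak m_1$, $\mathcal C=Me$ and $O=M_0e$. If $\mathcal C$ carries a cuspidal local system, then $e$ is distinguished. If $e$ is distinguished, restriction is a bijection from cuspidal local systems on $\mathcal C$ to supercuspidal local systems on $O$.*

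*Proof.* If $e$ is not distinguished, it is fixed by a noncentral cocharacter $\nu$ of $M$. Then $e$ is the only $\nu$-fixed point of $(e+\mathfrak m(\nu>0))\cap\mathcal C$, so $(*)$ fails by localization.

Let $e$ be distinguished. By Lemma 2, $\mathcal C\cap\mathfrak m_1=O$, and $M_e$ and $(M_0)_e$ have the same component group. So $\mathcal F\mapsto L=\mathcal F|_O$ is a bijection on irreducible local systems.

*Suppose $\mathcal F$ is cuspidal.* Let $M\times\mathbb G_m$ act on $\mathcal C$ by $t^{-2}\mathrm{Ad}(g)$. The stabilizer of $e$ is $M_e\rtimes\mathbb G_m$, so $\mathcal F$ is equivariant for this action.

Let $y$ be proper, and take $a\in\mathfrak m_1(y=1)$. The action $t^{-2}\mathrm{Ad}\,\iota(t)$ preserves $(a+\mathfrak m(y-\gamma>0))\cap\mathcal C$, and its fixed locus there is $(a+\mathfrak m_1(y>1))\cap O$. By $(*)$ and localization, $(\mathrm{Res}_yL_!)_a=0$.

*Suppose $L$ is supercuspidal.* Let $P\subset M$ be the parabolic subgroup with Lie algebra $\mathfrak m_{\ge0}$. By Lemma 1(a) for the ungraded pair $(M,\mathfrak m)$, we have $Pe=O+\mathfrak m_{>1}$, and $\mathcal F|_{Pe}$ is the pullback of $L$. Since $M_e\subset P$, there is a map $\mathcal C\to M/P$ with fibres $gPe$.

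It suffices to check $(*)$ on each fibre. After conjugating $(\mathfrak q,a)$, we must show that
$$H_c^*\big((a+\mathfrak u)\cap(O+\mathfrak m_{>1}),\ \mathcal F\big)=0.$$
Conjugating further by $P$, we may assume that $\mathfrak q=\mathfrak m(\nu\ge0)$ for a cocharacter $\nu$ of $M_0$ that is not central in $M$. Then $\mathfrak u$ is graded. So the intersection is either empty or the product of $(a_1+\mathfrak u_1)\cap O$ with an affine space, where the subscript denotes the degree-one component. In the second case its cohomology is a shift of a stalk of $\mathrm{Res}_{\gamma+\nu}L_!=0$. ∎

**Lemma 7.** *Let $M$ satisfy* (A1), *and let $e\in\mathfrak m_1$ be distinguished in $\mathfrak m$. Then* (A3) *holds if and only if $M=G[x]$ as graded groups for some $x$. In that case $x$ can be chosen of the form used in Lemma 1.*

*Proof.* Put
$$\mathfrak m'=\bigoplus_{n\in\mathbb Z}\mathfrak m'_n,\qquad\mathfrak m'_n=\mathfrak g_{n\eta}(\iota=2n)^Z.$$
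By Lemma 2 and evenness, $\mathfrak m$ is a graded subalgebra of $\mathfrak m'$. We show that both conditions are equivalent to $\mathfrak m=\mathfrak m'$. Fix $\nu:\mathbb G_m\to Z$ with $\mathfrak g(\nu=0)=\mathfrak g^Z$.

If $M=G[x]$, then $x-\iota/2$ is a cocharacter of $Z$ by Lemma 2, so $\mathfrak m'\subset\mathfrak g[x]=\mathfrak m$. Conversely, $\mathfrak m'=\mathfrak g[\iota/2+\varepsilon\nu]$ for small $\varepsilon>0$.

Suppose (A3) holds with $\tau=\iota(t)z$. Then $\mathrm{Ad}(\tau)\vartheta$ acts on $\mathfrak m'_n$ by $(t^2\zeta^\eta)^n$. If $e\ne0$, then $t^2\zeta^\eta=1$, because $e$ is fixed. If $e=0$, then $\mathfrak m'=\mathfrak m'_0$. In both cases $\mathfrak m'\subset\mathfrak m$.

Conversely, suppose $\mathfrak m=\mathfrak m'$. Choose $t$ with $t^2=\zeta^{-\eta}$, and put $\sigma=\mathrm{Ad}(\iota(t))\vartheta$. The part of even $\iota$-weight of the reductive algebra $\mathfrak h=\mathfrak g^\sigma\cap\mathfrak g^Z$ is $\mathfrak m'=\mathfrak m$. So the centralizer of the triple in $\mathfrak h$ is $\mathrm{Lie}\,Z$, which is central in $\mathfrak h$. Thus $e$ is distinguished in $\mathfrak h$, hence even, and $\mathfrak h=\mathfrak m$.

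Let $z=\nu(s)$, where $s$ is a root of unity of large prime order. Then $\mathfrak g^z=\mathfrak g^Z$, and the commuting automorphisms $\mathrm{Ad}(z)$ and $\sigma$ have coprime orders. So their product has fixed algebra $\mathfrak h=\mathfrak m$, and (A3) holds with $\tau=\iota(t)z$. ∎

**Proof of the Theorem.** By Proposition 5, the $\mathcal D_\xi$ are mutually orthogonal. Idempotents split in $D^b_K(\mathcal N)$, so their direct sum is a thick subcategory. By Proposition 4 it is the whole category.

The triple attached to a datum is admissible by Proposition 3(b) and Lemmas 2, 6 and 7. Conversely, by Lemmas 6 and 7, every admissible system comes from a datum $(x,L)$ with $x$ as in Lemma 1. So the types are exactly the conjugacy classes of admissible systems, and each $\mathcal D_\xi$ is nonzero by Lemma 1(c). ∎

**These are the blocks of [LY].** Their block for $\xi$ is generated by summands of inductions along spirals with splitting $\mathfrak m_*$ [LY, 6.6, 7.9]. Induction along the spiral of sign $\eta/|\eta|$ defined by $\mu$ is our $\mathrm{Ind}_x$ with $x=\mu/|\eta|$, and then $G[x]=M$. Their cuspidal perverse sheaf is a shift of $L_!$, by Proposition 3(b). So each of their blocks is contained in the corresponding $\mathcal D_\xi$, and the two decompositions coincide.

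## Appendix. The two definitions of cuspidality

Cuspidality is also defined by the following condition, for example in [RR].

> $(*')$ All proper parabolic restrictions of $F=\mathrm{IC}(\mathcal C,\mathcal F)$ vanish.

Its equivalence with $(*)$ rests on Lusztig's cleanness theorem [L85, 23.1]. The proofs there and in [RR] use the classification of cuspidal local systems. Our argument gives the equivalence without classification, so no difficulty is hidden in the choice of definition. This is the only place where we use the decomposition theorem [BBD, BL].

**Proposition 8.** *Conditions $(*)$ and $(*')$ are equivalent, and they imply that $\mathcal F$ is clean.*

*Proof.* Take $m=\eta=1$, so that $K=G$ and $\mathcal C\subset\mathfrak g$.

Assume $(*)$, and grade $G$ by $\iota/2$. By Lemmas 1(b) and 6, $\mathcal F_!=\mathrm{Ind}_{\iota/2}L_!$ with $L$ supercuspidal. By Proposition 3(b), its dual is a shift of $\mathrm{Ind}_{\iota/2}L^\vee_!=\mathcal F^\vee_!$. So $\mathcal F$ is clean, and $(*')$ follows.

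Assume $(*')$. By Proposition 4, $F$ is a perverse constituent of $I=\mathrm{Ind}_xL_!$ for some datum $(x,L)$. Since $L$ is clean, the decomposition theorem makes a shift of $F$ a summand of $I$. If $G[x]=G$, then Lemmas 1(b) and 6 give $I=\mathcal F'_!$ with $\mathcal F'$ satisfying $(*)$. Hence $\mathcal F=\mathcal F'$, as required.

Suppose instead that $G[x]\neq G$. The proof of Lemma 7, with $t=1$, gives $\mathfrak g[x]=\mathfrak g(\nu=0)$ for a noncentral cocharacter $\nu$.

We claim that every stalk $(\mathrm{Res}_xI)_a$ lies in even degrees. This stalk is $R\Gamma_c(G/P_x,E)$ for a $U_x$-equivariant complex $E$. The stalk of $E$ at $gP_x$ is the compactly supported cohomology of $(a+\mathfrak g(x>1))\cap\mathfrak g(y\ge1)$, where $y={}^gx$, with coefficients pulled back from ${}^gL_!$.

Every $U_x$-orbit has a representative $gP_x$ for which $y$ commutes with $x$. Integrating over $c$ as in Proposition 5, we see that the stalk there vanishes unless $G[y]\subset G[x]$ as graded groups. In that case the two groups are equal by dimension, the stalk lies in a single even degree, and $gP_x$ is one of the finitely many points fixed by $K^x$. So $E$ has even cohomology sheaves and is supported on finitely many $U_x$-orbits. These orbits are affine spaces, and the cohomology sheaves are constant on them. This proves the claim.

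By adjunction, some stalk $(\mathrm{Res}_xF)_a$ is nonzero. By the claim it lies in degrees of one parity, so its Euler characteristic is nonzero.

Write $x=\lambda/r$ with $r$ even. As in Lemma 6, $F$ is equivariant for both $t^{-r}\mathrm{Ad}\,\lambda(t)$ and $\mathrm{Ad}\,\nu(t)$. Euler characteristics can be computed on $\mathbb G_m$-fixed loci, so
$$0\ne\chi_c\big(a+\mathfrak g(x>1),F\big)=\chi(F_a)=\chi_c\big(a+\mathfrak g(\nu>0),F\big).$$
The right side is zero by $(*')$, a contradiction. ∎
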